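\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}

\newcommand\G{{\mathbb G}}
\newcommand\I{{\mathcal I}}
\newcommand\J{{\mathcal J}}
\newcommand\cl[1]{\overline{#1}}
\newcommand\kw{\ensuremath{k_\omega}}
\newcommand\IIA{{\sf IIA}}
\newcommand\cpt{\mathbf{cpt}}
\newcommand\avd{\mathbf{avd}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}

\title{Avoidable sets and countable sequential groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hru\v{s}\'ak and Shibakov that,
under the \emph{Invariant Ideal Axiom}, a countable sequential group is
metrizable or \kw. The axiom is applied first to the relatively compact
sets, and then to the sets avoided by all translates of a single
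convergent sequence. The proof uses neither transfinite induction nor
test spaces.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this paper is to give an elementary proof of the main
result of M.~Hru\v{s}\'ak and A.~Shibakov \cite{HS}: the \emph{Invariant
Ideal Axiom} (\IIA) implies that each countable sequential group is
metrizable or \kw. The axiom is shown to be consistent with ZFC in
\cite{HS}, and we do not revisit that forcing argument. Combined with
E.~Zelenyuk's description of countable \kw\ groups \cite{Ze}, the theorem
classifies the countable sequential groups up to homeomorphism.

The result goes back to two questions. V.~Malykhin asked whether a
countable Fr\'echet group can fail to be metrizable, and P.~Nyikos
\cite{Ny} asked about the possible sequential orders of topological
groups. Hru\v{s}\'ak and U.~A.~Ramos-Garc\'{\i}a \cite{HR} found a model
in which all countable Fr\'echet groups are metrizable, and Shibakov
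\cite{Sh2} found one in which no group has sequential order strictly
between $1$ and $\omega_1$. The axiom \IIA\ was extracted from these
constructions. For groups with an analytic topology the dichotomy had
already been proved in ZFC \cite{Sh1}. The sequel \cite{HS2} applies the
axiom outside the class of countable sequential groups. We know it only
from its abstract, so the comparisons below refer to \cite{HS}.

The proof in \cite{HS} works with the ideals generated by the nowhere
dense, the closed scattered, and the compact sets. Most of it is taken up
by two lemmata that pass from one ideal to the next. One is proved by
minimizing a Cantor--Bendixson height. The other uses an induction on
sequential order, together with theorems of Tanaka and of Banakh and
Zdomskyy on closed copies of the sequential fan. Another induction on
sequential order shows that the axiom applies to these ideals.

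We replace the first two ideals by a single one, and both lemmata become
unnecessary. Call a set \emph{avoidable} if there is a sequence converging
to the identity whose left translates all eventually miss the closure of
the set. If the group is not \kw, then \IIA\ for the compact sets and one
diagonal argument show that any countably many avoidable sets are avoided
by the same sequence. This rules out the first alternative of the axiom
for the avoidable sets, and it also makes their ideal tame. The second
alternative gives metrizability, because $A^{-1}A$ absorbs every sequence
converging to the identity when $A$ is closed and not avoidable. The only
outside result we use without proof is the Birkhoff--Kakutani theorem.

Several ingredients are borrowed. The use of compact sets in
Lemma~\ref{compact} follows \cite{Sh1} and \cite{HS}. The diagonal set in
Lemma~\ref{simultaneous} is a device of E.~van Douwen \cite{vD}, adapted
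to groups in \cite{BZ} and \cite{Sh1}. The closest precursor of our
argument is \cite{Sh1}, where analyticity and the sets $\cl B^{-1}\cl B$
are used to find spines of a sequential fan whose translates almost miss
given sets. Sequences escaping translates of scattered sets, and the
derivation of tameness from kernels, appear in \cite{HS}.
Lemma~\ref{nyikos} is a theorem of Nyikos, which we reprove. What we add
is that the avoidable sets form an ideal to which the axiom can be
applied, and that its kernels are obtained in one step
(Lemmata~\ref{gluing} and~\ref{kernel}).

\section{Preliminaries}

Topological groups are assumed to be Hausdorff, and hence are regular.
The identity is denoted by $1$. A sequence $(c_m)_{m\in\omega}$, possibly
with repetitions, is \emph{null} if it converges to $1$. We identify a
one-to-one sequence with its range when convenient, and write
$A\subseteq^*B$ if $A\setminus B$ is finite. The Birkhoff--Kakutani
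theorem states that first countable groups are metrizable (see \cite{AT}).

A Hausdorff space is \emph{sequential} if each non-closed set $A$ contains
a sequence converging to a point outside $A$. Such a sequence can be taken
one-to-one. Equivalently, a set $W$ is open whenever every sequence
converging to a point of $W$ is eventually in $W$. A space is \kw\ if it
has a countable family $\mathcal K$ of compact subsets such that a set $A$
is closed whenever $A\cap K$ is closed for all $K\in\mathcal K$. Countable
discrete spaces are \kw.

As in \cite{HS}, a \emph{strict vD-network at $1$} in a group $\G$ is a
countable family $\mathcal D$ of infinite closed discrete subsets of $\G$
such that for each neighborhood $U$ of $1$ some $D\in\mathcal D$ satisfies
$D\subseteq^*U$. A set $B\subseteq\G$ is a \emph{barrier} if every null
sequence is eventually in $B$. In particular, barriers contain $1$.

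\begin{lemma}[P.~Nyikos \cite{Ny}]\label{nyikos}
Let $\G$ be a sequential group with a countable family of barriers such
that every neighborhood of $1$ contains one of them. Then $\G$ is
metrizable.
\end{lemma}

\begin{proof}
Taking finite intersections, we may assume that the family is a decreasing
sequence $B_0\supseteq B_1\supseteq\cdots$. Then any choice of points
$x_l\in B_l$ is a null sequence. It follows that for each $k$ there is an
$l$ with $B_lB_l\subseteq B_k$. Otherwise we could pick $x_l,y_l\in B_l$
with $x_ly_l\notin B_k$ for all $l$, although $(x_ly_l)$ is null.

Fix $n$ and put $W=\{x: xB_k\subseteq B_n\text{ for some }k\}$, so that
$1\in W\subseteq B_n$. If $xB_k\subseteq B_n$ and $B_lB_l\subseteq B_k$,
then $xB_l\subseteq W$. Thus every sequence converging to a point of $W$
is eventually in $W$, and $W$ is open. The $B_n$ therefore form a
neighborhood base at $1$, and the Birkhoff--Kakutani theorem applies.
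\end{proof}

\section{The Invariant Ideal Axiom}

We recall the terminology of \cite{HS}. An \emph{ideal} on a set is a
family of its subsets that contains the finite ones and is closed under
subsets and finite unions. The sets outside an ideal $\I$ form $\I^+$. A
family $\J$ of subsets of a set is \emph{$\omega$-hitting} if, given
countably many infinite subsets of that set, some $J\in\J$ meets each of
them in an infinite set. An ideal $\I$ on a group $\G$ is
\begin{itemize}
\item \emph{invariant} if it is closed under left and right translations
  and under inversion;
\item \emph{weakly closed} if $A\cup\{x:Cx\subseteq^*A\}\in\I$ whenever
  $A\in\I$ and $C$ is an infinite sequence converging to $1$;
\item \emph{tame} if, whenever $Y\in\I^+$, $f:Y\to\omega$, and $\J$ is an
  $\omega$-hitting ideal on $\omega$, some $J\in\J$ satisfies
  $f^{-1}[J]\in\I^+$.
\end{itemize}
The group is \emph{groomed} if it has no dense subset $Y$ such that the
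family $\{A\subseteq Y:x\notin\cl A\}$ is $\omega$-hitting on $Y$ for all
$x\in\G$. A family of sets is \emph{sequence capturing} if each infinite
convergent sequence in $\G$ has infinite intersection with one of its
members.

\medskip
\noindent\IIA: {\it If $\I$ is a tame, weakly closed, invariant ideal on a
countable groomed group $\G$, then at least one of the following holds:
\begin{enumerate}
\item some countable subfamily of $\I$ is sequence capturing;
\item some countable $\mathcal H\subseteq\I^+$ contains, for each nonempty
  open $U\subseteq\G$, a set $H$ with $H\setminus U\in\I$.
\end{enumerate}}
\medskip

The following form of the axiom does not ask for invariance under
inversion.

\begin{lemma}\label{working}
Assume \IIA. Let $\G$ be a countable nondiscrete sequential group, and let
$\I$ be a tame ideal on $\G$ that is closed under taking closures and
under left and right translations. Then at least one of the following
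holds:
\begin{enumerate}
\item[(a)] some countable subfamily of $\I$ is sequence capturing;
\item[(b)] some countable $\mathcal H\subseteq\I^+$ contains, for each
  neighborhood $U$ of $1$, a set $H$ with $H\setminus U\in\I$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $Y\subseteq\G$ is dense, then $Y\setminus\{1\}$ is also dense, hence
not closed. So $Y$ contains an infinite sequence converging to some $x$,
and no $A$ with $x\notin\cl A$ meets this sequence in an infinite set.
Thus $\G$ is groomed.

Let $\I^{-1}=\{A^{-1}:A\in\I\}$ and $\I_0=\I\cap\I^{-1}$. The ideal $\I_0$
is invariant. It is weakly closed, since it is closed under closures and
$\{x:Cx\subseteq^*A\}\subseteq\cl A$. It is tame, since $\I$ and $\I^{-1}$
are tame and $\I_0^+=\I^+\cup(\I^{-1})^+$. Apply \IIA\ to $\I_0$.
Alternative (1) gives (a). If $\mathcal H_0$ witnesses (2), replace each
$H\in\mathcal H_0$ by one of $H$, $H^{-1}$ that belongs to $\I^+$. For
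symmetric $U$, the relation $H\setminus U\in\I_0$ puts both $H\setminus U$
and $H^{-1}\setminus U$ in $\I$. So the resulting family witnesses (b).
\end{proof}

\section{Countable sequential groups under \IIA}

We now turn to the theorem itself.

\begin{theorem}[M.~Hru\v{s}\'ak and A.~Shibakov \cite{HS}]\label{main}
Under \IIA, a countable sequential group is metrizable or \kw.
\end{theorem}

The discrete case is trivial. For the rest of this section
$\G=\{g_i:i\in\omega\}$ is a countable nondiscrete sequential group. Since
$\G\setminus\{1\}$ is not closed, $\G$ has a one-to-one null sequence. We
begin with the ideal $\cpt(\G)$ of sets with compact closure.

\begin{lemma}\label{compact}
Assume \IIA. If $\G$ is not \kw, then it has a strict vD-network at $1$.
\end{lemma}

\begin{proof}
Every $Y\notin\cpt(\G)$ contains an infinite set $D_Y$ that is closed and
discrete in $\G$. Indeed, by regularity there are closed neighborhoods
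$W_i$ of the points $g_i$ such that no finitely many of them cover
$\cl Y$. Being closed, no finitely many of them cover $Y$. Choose
$y_n\in Y\setminus\bigcup_{i\le n}W_i$ and let $D_Y=\{y_n:n\in\omega\}$.

It follows that $\cpt(\G)$ is tame. Given $f:Y\to\omega$ and an
$\omega$-hitting ideal $\J$, let $J=f[D_Y]$ if this set is finite, and
otherwise let $J\in\J$ meet $f[D_Y]$ in an infinite set. Then $f^{-1}[J]$
contains infinitely many points of $D_Y$, so it is not in $\cpt(\G)$.

Apply Lemma~\ref{working} to $\cpt(\G)$. In case (a) there is a countable
sequence capturing family $\mathcal K$ of compact sets. If $A$ is not
closed, take an infinite sequence in $A$ converging to a point outside
$A$, and a $K\in\mathcal K$ containing infinitely many of its terms. Then
$A\cap K$ is not closed. This makes $\G$ a \kw\ space, so (b) must hold.
As $H\setminus U\in\cpt(\G)$ implies $D_H\subseteq^*U$, the family
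$\{D_H:H\in\mathcal H\}$ is a strict vD-network at $1$.
\end{proof}

\begin{definition}
A null sequence $(c_m)$ \emph{avoids $A\subseteq\G$ at $g\in\G$} if
$gc_m\notin\cl A$ for all but finitely many $m$. It \emph{avoids $A$} if
it does so at every $g\in\G$. A set is \emph{avoidable} if some null
sequence avoids it, and $\avd(\G)$ is the family of avoidable sets.
\end{definition}

Note that every null sequence avoids $A$ at every $g\notin\cl A$. The next
lemma shows that an avoidable set of exceptional points does no harm.

\begin{lemma}\label{gluing}
Suppose that $B$ is avoidable and that some null sequence avoids $A$ at
every $g\notin\cl B$. Then $A$ is avoidable.
\end{lemma}

\begin{proof}
Let $(b_m)$ avoid $B$, and let $(c_k)$ avoid $A$ at every point outside
$\cl B$. For each $m$ choose $k(m)\ge m$ so large that
\[
g_ib_mc_{k(m)}\notin\cl A\qquad
\text{whenever $i\le m$ and $g_ib_m\notin\cl B$.}
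\]
For a fixed $i$ both conditions on the right hold for all large $m$. Hence
the null sequence $(b_mc_{k(m)})$ avoids $A$.
\end{proof}

\begin{lemma}\label{ideal}
The family $\avd(\G)$ is an ideal, closed under taking closures and under
left and right translations.
\end{lemma}

\begin{proof}
A one-to-one null sequence avoids every finite set. If $(c_m)$ avoids $A$,
then it avoids all subsets of $\cl A$ and every $hA$, while $(h^{-1}c_mh)$
avoids $Ah$. It also avoids $A\cup B$ at every $g\notin\cl B$. So if $B$
is avoidable too, then so is $A\cup B$, by Lemma~\ref{gluing}.
\end{proof}

\begin{lemma}\label{simultaneous}
If $\G$ has a strict vD-network at $1$, then
\begin{itemize}
\item[$(*)$] for every countable $\mathcal S\subseteq\avd(\G)$, a single
  null sequence avoids all members of $\mathcal S$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma~\ref{ideal} there are avoidable sets
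$S_0\subseteq S_1\subseteq\cdots$ with $1\in S_0$ such that each $g\cl S$,
for $g\in\G$ and $S\in\mathcal S$, lies in some $S_n$. Let
$\{D_n:n\in\omega\}$ be the network, and list each $D_n$ without
repetitions as $\{d^n_m:m\in\omega\}$. By thinning out a null sequence
that avoids $S_n$, we obtain a null sequence $(c^n_m)_{m\in\omega}$ with
$d^n_mc^n_m\notin S_n$ for all $m$. Put
\[
E_n=\{d^n_mc^n_m:m\in\omega\},\qquad E=\bigcup_{n\in\omega}E_n .
\]
Then $1\notin E$. On the other hand $1\in\cl E$: if $U$ is a neighborhood
of $1$ and $D_n\subseteq^*U$, then $d^n_mc^n_m\in UU$ for large $m$. Hence
$E$ contains a one-to-one sequence $(e_k)$ converging to some $x\in\G$.

Each $E_n$ contains only finitely many $e_k$. Otherwise, since
$(c^n_m)_m$ is null, infinitely many points of the closed discrete set
$D_n$ would converge to $x$. As $E\cap S_n\subseteq\bigcup_{j<n}E_j$, each
$S_n$ contains only finitely many $e_k$ as well. Now let $g\in\G$ and
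$S\in\mathcal S$. For all large $k$ we have $e_k\notin xg^{-1}\cl S$, that
is, $gx^{-1}e_k\notin\cl S$. So the null sequence $(x^{-1}e_k)$ avoids
every member of $\mathcal S$.
\end{proof}

Define the \emph{kernel} of $A\subseteq\G$ to be the closed set
\[
K(A)=\G\setminus\bigcup\{V: V\text{ is open and }A\cap V\in\avd(\G)\}.
\]
This is Kuratowski's localization \cite{Ku} of $A$ with respect to the
ideal $\avd(\G)$.

\begin{lemma}\label{kernel}
Assume $(*)$. If $A$ is not avoidable, then neither is $K(A)$.
\end{lemma}

\begin{proof}
For each $g\notin K(A)$ fix an open $V_g\ni g$ such that $A\cap V_g$ is
avoidable. By $(*)$, one null sequence $(c_m)$ avoids all the sets
$A\cap V_g$. If $g\notin K(A)$, then for large $m$ the point $gc_m$ lies
in $V_g\setminus\cl{A\cap V_g}$, which is disjoint from $\cl A$. Thus
$(c_m)$ avoids $A$ at every $g\notin K(A)$. If $K(A)$ were avoidable,
Lemma~\ref{gluing} would make $A$ avoidable.
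\end{proof}

\begin{lemma}\label{tame}
Assume $(*)$. Then $\avd(\G)$ is tame.
\end{lemma}

\begin{proof}
Let $Y\notin\avd(\G)$, let $f:Y\to\omega$, and let $\J$ be an
$\omega$-hitting ideal on $\omega$. We may assume that each
$F_n=\cl{f^{-1}(n)}$ is avoidable, for otherwise some $J=\{n\}$ works. Let
$Z$ be the set of all $z\in\G$ for which there are an infinite
$N_z\subseteq\omega$ and points $x_n\in F_n$ $(n\in N_z)$ converging to
$z$. As $Z$ is countable, some $J\in\J$ meets every $N_z$ in an infinite
set. Then $L=\cl{f^{-1}[J]}$ contains $Z$. By Lemma~\ref{kernel} it
suffices to show that $K(Y)\subseteq L$.

Let $x\notin L$. Since $x\notin Z$, there is a $k$ such that $x\notin F_n$
for all $n\ge k$. Put $M=L\cup\bigcup_{n\ge k}F_n$. A convergent sequence
in $M$ either has infinitely many terms in one of the closed sets
$L,F_k,F_{k+1},\dots$, or has a subsequence drawn from sets $F_n$ with
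strictly increasing $n$. In the latter case its limit is in
$Z\subseteq L$. So the limit is always in $M$, and $M$ is closed. The open
set $\G\setminus M$ contains $x$, and its intersection with $Y$ lies in
the avoidable set $\bigcup_{n<k}F_n$. Hence $x\notin K(Y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $\G$ is not \kw. Then $(*)$ holds by Lemmata~\ref{compact}
and~\ref{simultaneous}. By Lemmata~\ref{ideal} and~\ref{tame}, we may
apply Lemma~\ref{working} to $\avd(\G)$.

Alternative (a) fails. Indeed, given a countable
$\mathcal S\subseteq\avd(\G)$, take a null sequence that avoids $\{1\}$
and every member of $\mathcal S$. Its range is an infinite convergent
sequence that meets each member of $\mathcal S$ in a finite set.

So let $\mathcal H$ be as in (b), and for $H\in\mathcal H$ put
\[
B_H=K(H)^{-1}K(H).
\]
Each $B_H$ is a barrier. If not, some null sequence $(c_m)$ lies entirely
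outside $B_H$, and then $gc_m\notin K(H)$ for all $g\in K(H)$ and all $m$.
As $K(H)$ is closed, $(c_m)$ avoids it at all other points too. This
contradicts Lemma~\ref{kernel}.

Given a neighborhood $W$ of $1$, choose an open $U\ni1$ with
$\cl U^{-1}\cl U\subseteq W$, and an $H\in\mathcal H$ such that
$H\setminus U$ is avoidable. The open set $\G\setminus\cl U$ meets $H$ in
an avoidable set, so $K(H)\subseteq\cl U$ and $B_H\subseteq W$. By
Lemma~\ref{nyikos}, $\G$ is metrizable.
\end{proof}

\section{Concluding remarks and a question}

An avoidable set $A$ is nowhere dense, since no null sequence avoids $A$
at an interior point of $\cl A$. In a countable nondiscrete Fr\'echet
group the converse holds as well. There, by a lemma of Barman and Dow
\cite{BD} (see also \cite[Section~2.1]{HS}), any countably many nowhere
dense sets are almost disjoint from a single infinite null sequence, and
one applies this to the left translates of $\cl A$. So for Fr\'echet
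groups our second use of the axiom is the nowhere dense ideal argument of
\cite{HR} and \cite{HS}. The passage to avoidable sets is what lets this
argument cover all countable sequential groups that are not \kw.

We do not know whether the passage is necessary. A negative answer to the
following question would allow the nowhere dense sets to be used
throughout.

\begin{question}
Is it consistent that some countable sequential group has both a strict
vD-network at $1$ and a countable sequence capturing family of nowhere
dense sets?
\end{question}

\end{document}
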